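# The Approximation Ratio of k-means++ after t Swaps

Claude

*Autonomous unpublished manuscript*

## Abstract

Lattanzi and Sohler (ICML 2019) improve the $k$-means++ seeding by local search. Each step draws one more point by $D^2$ sampling and exchanges it for a center if this lowers the cost. Let $R_{k,t}$ be the worst-case ratio of the expected cost after $t$ steps to the optimal $k$-means cost. Lattanzi and Sohler showed that $O(k\log\log k)$ steps make this ratio constant. Choo, Grunau, Portmann and Rozhoň (ICML 2020) showed that $\varepsilon k$ steps give an $O(\varepsilon^{-3})$-approximation with high probability. We determine $R_{k,t}$ up to an additive constant for all $k,t\ge1$:
$$R_{k,t}=2\,\omega(k/t)+O(1),$$
where $\omega$ is the Lambert function. For $\varepsilon k$ steps and small $\varepsilon$, this is $2\ln\frac1\varepsilon-2\ln\ln\frac1\varepsilon+O(1)$. No way of replacing $t$ seeds by other input points does better by more than an additive constant. For $t\le k$ we also prove the ratio $O(\log(2k/t))$ with probability $1-O(e^{-t^{1/3}})$. The proof builds on Reddy's observation that a badly placed center attracts the draw that corrects it. We apply this both to the seeding and to the centers that local search removes.

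## 1 Introduction

In the $k$-means problem we place $k$ centers so that the squared distances from the input points to their nearest centers have the least possible sum. The $k$-means++ algorithm [AV07] starts from a uniformly random input point. It adds $k-1$ more by *$D^2$ sampling*, which draws a point with probability proportional to its squared distance from the centers chosen so far. Its worst-case expected ratio is $2\ln k+O(1)$ [Red26]. The logarithm is due to draws that return to a cluster that already has a center, so that another cluster ends up with none.

The LocalSearch++ algorithm of Lattanzi and Sohler [LS19] corrects such mistakes afterwards. It keeps drawing points by the same rule and swaps each one in if that helps. It always holds exactly $k$ centers, and a step takes almost the same time as a draw of the seeding [CGPR20].

**The guarantee.** Lattanzi and Sohler obtained a constant expected ratio after $O(k\log\log k)$ steps and asked whether $O(k)$ steps suffice. Choo, Grunau, Portmann and Rozhoň [CGPR20] proved that, for $k=\Omega(\varepsilon^{-20})$, $\varepsilon k$ steps give ratio $10^{30}/\varepsilon^3$ with probability $1-\exp(-\Omega(k^{0.1}))$. They noted that better guarantees were known when the extra points are simply kept as additional centers. For that variant the ratio is $\Theta(\log\frac1\varepsilon)$ [MRS20]. This left an exponential gap in the trade-off between steps and quality. To our knowledge, it was also unknown whether $O(k)$ steps give a constant ratio in expectation.

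**This paper.** We close the gap for every number of steps, including the leading constant and the second-order term.

### 1.1 Model and main results

Let $X\subset\mathbb R^d$ consist of more than $k$ distinct points. Write $D(y,C)$ for the distance from $y$ to $C$, and put $\mathrm{cost}(Y,C)=\sum_{y\in Y}D(y,C)^2$ and $\mathrm{cost}(C)=\mathrm{cost}(X,C)$. Let $\mathrm{OPT}>0$ be the least cost of $k$ arbitrary points of $\mathbb R^d$.

Let $A_0$ be the output of $k$-means++. A *step* draws $y\in X$ with probability $D(y,A_j)^2/\mathrm{cost}(A_j)$ and takes for $A_{j+1}$ a cheapest $k$-element subset of $A_j\cup\{y\}$. Ties are broken arbitrarily. Define
$$R_{k,t}=\sup_{d,X}\ \frac{\mathbb E\,\mathrm{cost}(A_t)}{\mathrm{OPT}} .$$
For $x>0$, let $\omega(x)$ be the positive solution of $\omega e^\omega=x$.

**Theorem 1.1 (The ratio after $t$ steps).** For all integers $k,t\ge1$,
$$2\,\omega\Big(\frac k{t+1}\Big)\ \le\ R_{k,t}\ \le\ 2\,\omega\Big(\frac kt\Big)+7518 .$$
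The lower bound holds for every procedure that replaces at most $t$ points of $A_0$ by other input points.

**Corollary 1.2 (Logarithmic form).** For $1\le t\le k/e$,
$$R_{k,t}=2\ln(k/t)-2\ln\ln(k/t)+O(1).$$
The expected ratio is bounded if and only if $t=\Omega(k)$.

*Proof.* The identity $\omega(x)+\ln\omega(x)=\ln x$ shows that halving $x$ lowers $\omega(x)$ by at most $\ln2$. For $x\ge e$ it gives $\frac12\ln x\le\omega(x)\le\ln x$, and therefore
$$\ln x-\ln\ln x\le\omega(x)\le\ln x-\ln\ln x+\ln 2. \tag{1.1}$$
Now apply Theorem 1.1. ∎

**Theorem 1.3 (High probability).** For $1\le t\le k$, with probability $1-O(e^{-t^{1/3}})$,
$$\mathrm{cost}(A_t)=O\big(\ln(2k/t)\big)\cdot\mathrm{OPT}.$$

All implicit constants in this paper are absolute. Asymptotically, Theorem 1.3 improves both the ratio and the failure probability of [CGPR20].

### 1.2 The central idea: mistakes attract their own repair

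Reddy [Red26] observed that a cluster whose first center is badly placed stays expensive. It is therefore likely to be drawn again, and the second draw repairs it. This is why the leading constant of $k$-means++ is $2$, although a first hit only guarantees a factor $5$.

We use this idea twice. In the seeding, we run Reddy's accounting against a new clock that also depends on the number of draws already wasted. This bounds the part of the cost that $t$ swaps cannot remove.

In the local search, the mistakes are the removed centers. One removal may harm many optimal clusters. Measured against a benchmark that contains the seeds, however, it harms only one Voronoi cell. That cell is drawn in proportion to its new cost, and a typical draw from it undoes most of the harm. So the speed of local search depends on the number of missing benchmark centers, which can be far smaller than $k$.

### 1.3 What the guarantee means in practice

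One step already lowers the worst-case ratio by $2\ln\ln k-O(1)$. While $t\ll k$, each doubling of $t$ gains about $2\ln 2$.

The additive constant is large and has not been optimized. We do not determine the limiting ratio for $t\gg k$. There the bound $26.64$ of Beretta, Cohen-Addad, Lattanzi and Parotsidis [BCLP23], reached with constant probability after $O(k\log\log k)$ steps, is much smaller than our constant.

### 1.4 Relation to earlier work

Charging a wasted draw the average cost of the missed clusters is due to Dasgupta [Das13]. The budgets of Section 4 and their two main inequalities come from [Red26, §4.4]. We reprove them with the additional slope estimates that our clock needs.

Our choice of the center to remove is the standard one for local search [AGK+04, KMN+04, GT08, LS19]. Choo et al. [CGPR20] already obtained faster progress from the fact that most optimal clusters are well served. Our "served" cells in Section 7 resemble their settled clusters. The difference is that we count cells of a benchmark that depends on the seeds.

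For $k$-means++ with $t$ *additional* centers, see [Wei16, MRS20]. Kaplan and Naori [KN26] place that ratio between $2B_{k,t}$ and $2.62B_{k,t}$, where $B_{k,t}=\omega(k/t)+O(1)$. Our lower bound uses the same type of input as [MRS20, KN26, Red26] and is a short adaptation of their calculations. The contribution of this paper is the upper bounds.

### 1.5 How to read this paper

Section 2 is an informal overview, and Section 3 proves the lower bound. Sections 4 and 5 analyze the seeding, and Section 6 analyzes the swaps. Section 7 contains the tail estimates. Section 8 combines the parts.

## 2 Overview

This section is motivation only.

**What $t$ swaps remove.** Suppose that the seeding misses $W$ optimal clusters, of average cost $\ell$. Adding their centroids to $A_0$ gives a benchmark of expected cost $O(\mathrm{OPT})$. After $j$ steps, at most $W+j$ of its centers are missing. The next step then removes, in expectation, a fraction $1/(2(W+j))$ of the excess cost. After $t$ steps about $h(W)\ell$ remains, where
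$$h(w)=w\sqrt{\frac{w}{w+t}} .$$

**Where the Lambert function comes from.** When $W$ clusters are missed, their cost $W\ell$ is typically at most about $2\ln(k/W)\,\mathrm{OPT}$. The product $2\ln(k/W)\sqrt{W/(W+t)}$ is largest when $W$ has order $t\ln(k/t)$, and its maximum is $2\omega(k/t)+O(1)$.

This calculation is not a proof, because $W$ and $\ell$ are dependent and rare runs can dominate the expectation. Section 5 replaces it by a supermartingale.

## 3 The extremal input

**Theorem 3.1.** If a procedure replaces at most $t$ points of $A_0$ by other input points, its worst-case expected ratio is at least $2\omega(k/(t+1))$.

*Proof.* For large $N$ put $V_0=2(1-k/N)$ and $\lambda=V_0/(t+1)$, so that $\lambda>2/N$. Take orthonormal vectors $e_1,\dots,e_N,f_0,\dots,f_{k-1}$. The input consists of the $N$ *vertices* $e_i/\sqrt N$ and the $k-1$ *isolated points*
$$\sqrt{\lambda/2-1/N}\,f_0+\sqrt{\lambda/2}\,f_j\qquad(1\le j\le k-1).$$
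Two vertices are at squared distance $2/N$, and every other pair is at squared distance $\lambda$. Centers at the origin and at the isolated points show that $\mathrm{OPT}\le1$. Under any set of at most $k$ input points, the vertices cost at least $V_0$.

Condition on the first center being a vertex, which has probability tending to $1$. Let $W$ be the number of later draws that choose a vertex. Then exactly $W$ isolated points are missed.

Suppose that $j$ isolated points remain and the vertices cost $V$. The next draw is $V/(j\lambda)\ge(t+1)/j$ times as likely to choose a vertex as an isolated point. Isolated points are chosen at the counts $j=k-1,\dots,W+1$. By Jensen's inequality,
$$\mathbb EW\ \ge\ (t+1)\,\mathbb E\sum_{j=W+1}^{k-1}\frac1j\ \ge\ (t+1)\ln\frac k{\mathbb EW+1}.$$
So $x=(\mathbb EW+1)/(t+1)$ satisfies $xe^x\ge k/(t+1)$.

After $t$ replacements at least $W-t$ isolated points are still missed. The expected cost is therefore at least $V_0+\lambda(\mathbb EW-t)=V_0x$. Let $N\to\infty$. ∎

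## 4 Prices, budgets and repeated hits

### 4.1 Notation and basic facts

For a finite nonempty set $P$, let $\phi(P)$ be its cost with one center at its centroid, and put $u(y)=\mathrm{cost}(P,\{y\})$. The centroid identity gives
$$u(y)\ge\phi(P),\qquad \sum_{y\in P}u(y)=2|P|\,\phi(P). \tag{4.1}$$
Given the current centers $C$, write $q(y)=D(y,C)^2$ and $v_P=\mathrm{cost}(P,C)$.

**Lemma 4.1 (Factor five [MRS20]).** For all finite nonempty $P,C\subset\mathbb R^d$,
$$\sum_{y\in P}q(y)\,\mathrm{cost}(P,C\cup\{y\})\le5\,\phi(P)\,v_P .$$

Fix an optimal partition of $X$ into $k$ nonempty *clusters*. During the seeding, a cluster is *covered* if it contains a center. A draw is *wasted* if it lands in a covered cluster, and *fresh* otherwise.

Let $n$ be the number of uncovered clusters and $w$ the number of wasted draws so far. Then $n-w$ draws remain, and at the end $n=w=:W$. The *price* $\ell$ is the mean cost of the uncovered clusters, with $\ell=0$ if $n=0$. Put
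$$V=\sum_{P\text{ covered}}v_P,\qquad \widehat V=V+5\sum_{P\text{ uncovered}}\phi(P).$$
Under the weights $q(y)$, the wasted draws have total weight $V$ and the fresh draws have total weight $n\ell$.

A superscript $y$ denotes a value after drawing $y$. A wasted draw increases neither $\ell$ nor $\widehat V$. For $n\ge2$, a fresh draw in $P$ gives $\ell^y\le(n\ell-v_P)/(n-1)$. The inequality $\sum_{P\text{ uncovered}}v_P^2\ge n\ell^2$ and Lemma 4.1 now yield
$$\sum_{y\text{ fresh}}q(y)\,\ell^y\le n\ell\cdot\ell,\qquad \sum_{y\text{ fresh}}q(y)\,\widehat V^y\le n\ell\cdot\widehat V. \tag{4.2}$$
Hence $\widehat V$ is a supermartingale. The first center is uniform in its cluster, so by (4.1), $\mathbb E\widehat V\le5\,\mathrm{OPT}$ at every stopping time.

### 4.2 The budget of a covered cluster

Fix a cluster $P$ with $\phi=\phi(P)>0$, and write $v=v_P$. For $y\in P$ define
$$\eta(y)=(u(y)-2\phi)_+,\qquad \rho(y)=(2-u(y)/\phi)_+,\qquad M(y)=\sum_{x\in P}\rho(x)\|x-y\|^2 .$$
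By (4.1), $0\le\rho\le1$ and $\sum\eta=\phi\sum\rho$. In particular, $M(y)>0$ whenever $\eta(y)>0$.

An *account* for $P$ is a pair $(\beta,\gamma)$ of one of three kinds:

- *frozen:* $(v,\,0)$;
- *saturated:* $(2\phi,\,1)$;
- *anchored* at a center $y\in C\cap P$ with $\eta(y)>0$: $\big(2\phi+\eta(y)z^2,\ 2\eta(y)(1-z)^2/M(y)\big)$ for some $z\in[0,1]$.

For a *clock* $c\ge0$ and a price $\ell\ge0$, the *budget* $\mathcal B_P(C;c,\ell)$ is the minimum of $\beta c+\gamma\ell$ over all accounts. It is nondecreasing in $c$ and $\ell$, and it cannot increase when centers are added. A covered cluster with $\phi=0$ is a single point; it has account $(0,0)$ and budget $0$.

Put
$$f_y=\min_{0\le z\le1}\Big[cz^2+\frac{2\ell(1-z)^2}{M(y)}\Big],\qquad E_y(c,\ell)=\begin{cases}u(y)\,c,&\eta(y)=0,\\ 2\phi c+\eta(y)f_y,&\eta(y)>0.\end{cases}$$
Then $\mathcal B_P(C\cup\{y\};c,\ell)\le E_y(c,\ell)$. Also, $E_y-\phi c$ is nondecreasing in both arguments.

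**Lemma 4.2 (One hit).** For every nonempty $C$,
$$\sum_{y\in P}q(y)E_y(c,\ell)\le2\phi cv+2\phi\ell .$$

*Proof.* If $\eta\equiv0$, then $u\equiv2\phi$ and the claim is immediate. Otherwise take $y$ with $\eta(y)>0$ and $x$ with $\rho(x)>0$. We have $\sqrt{q(y)}\le\sqrt{q(x)}+\|x-y\|$. Choosing $z=\sqrt{q(x)}/(\sqrt{q(x)}+\|x-y\|)$ in $f_y$ gives
$$q(y)f_y\le c\,q(x)+2\ell\|x-y\|^2/M(y).$$
Multiply by $\rho(x)$ and sum over $x$. Then multiply by $\eta(y)/\sum\rho$ and sum over $y$. The result is
$$\sum_yq(y)\eta(y)f_y\le c\phi\sum_xq(x)\rho(x)+2\phi\ell .$$
Since $E_y=2\phi c+\eta(y)f_y-c\phi\rho(y)$, the claim follows. ∎

**Lemma 4.3 (Repeated hit).** Let $P$ be covered, let $c,\ell>0$, and let $(\beta,\gamma)$ attain $\mathcal B=\mathcal B_P(C;c,\ell)$. Then $\beta\le\min(v,\,2\phi+\ell/c)$, and for $0\le\xi\le c$,
$$\sum_{y\in P}q(y)\big[\ell+\mathcal B_P(C\cup\{y\};c-\xi,\ell)-\mathcal B\big]\ \le\ \beta\ell-\xi v\min(\beta,\phi). \tag{4.3}$$

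*Proof.* The first claim follows from $\beta c\le\mathcal B\le\min(vc,\,2\phi c+\ell)$. For (4.3) there are three cases.

*Frozen.* The new budget is at most $v(c-\xi)$, and $\beta=v$.

*Saturated.* The new budget is at most $E_y(c,\ell)-\phi\xi$. By Lemma 4.2 the sum is at most $2\phi\ell-\xi v\phi$, and $\beta=2\phi$.

*Anchored at $y_0$.* Abbreviate $\eta=\eta(y_0)$, $M=M(y_0)$ and $f=f_{y_0}$. The optimal parameter is $z=2\ell/(2\ell+cM)$, and $f=2\ell(1-z)/M$. Put $\psi=\eta f/\ell$. Then $M\psi=2\eta(1-z)$. Moreover $\psi\le1$, because $\mathcal B\le2\phi c+\ell$.

Keeping the account bounds every new budget by $\mathcal B-\beta\xi$. If $\rho(y)>0$, the hit repairs the cluster, and the new budget is at most $2\phi(c-\xi)=\mathcal B-\psi\ell-2\phi\xi$. With $g=\sum_x\rho(x)q(x)$, the left side of (4.3) is therefore at most $(v-\psi g)\ell-2\phi\xi v$.

Since $y_0\in C$, we have $q(x)\le\|x-y_0\|^2$ for all $x$. Hence $0\le M-g\le u(y_0)-v=2\phi+\eta-v$. It follows that
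$$v-\psi g=v-\psi M+\psi(M-g)\le2\phi+\eta(2z-1)\le2\phi+\eta z^2=\beta.\qquad∎$$

## 5 The discounted cost of the missed clusters

**Theorem 5.1.** At the end of the seeding, $\mathbb E[h(W)\ell]\le\big(2\omega(k/t)+288\big)\mathrm{OPT}$.

With $s=w/(w+t)$ we have $h'(w)=\sqrt s\,(3-s)/2$. So $h'$ is increasing, and
$$h'(w)\le\min\big(1,\tfrac32\sqrt{w/t}\big),\qquad h'(t)<0.885. \tag{5.1}$$

### 5.1 The end of the run

**Lemma 5.2.** Let $\tau$ be a stopping time of the seeding at which $n\le e^{49}\max(w,t)$. Then
$$\mathbb E[h(W)\ell_{\rm end}]\le\mathbb E[h(w_\tau)\ell_\tau]+260\,\mathrm{OPT}.$$

*Proof.* Put $b=\sum_{i=w+1}^nh'(i)/i$, and consider $h(w)\ell+b\widehat V$ while $n>w$. By (4.2), the fresh draws change it by a weighted total of at most $-h'(n)\ell\widehat V$. The wasted draws change it by a weighted total of at most $h'(n)\ell V$. Since $V\le\widehat V$, it is a supermartingale, and its final value is $h(W)\ell_{\rm end}$.

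At time $\tau$, (5.1) bounds the terms of $b$ with $i\le t$ by $3$ in total, and the others by $49$. Finally, $\mathbb E\widehat V_\tau\le5\,\mathrm{OPT}$. ∎

Put $\Lambda=\ln(k/t)$. If $\Lambda\le49$, apply Lemma 5.2 just after the first center, when $w=0$. This proves Theorem 5.1 in that case, so assume from now on that $\Lambda>49$.

### 5.2 The clock

Define
$$\sigma=\ln\frac nt\le\Lambda,\qquad Z=w+t+\frac{t\sigma^2}{360\Lambda},\qquad c=\ln\frac nZ\le\sigma,\qquad \delta=\frac{t\sigma}{120\Lambda Z}.$$
The clock $c$ starts about $\ln\Lambda$ below $\Lambda$, which is the source of the second-order term. In exchange, a fresh draw may lower it by a little less than the usual $1/n$.

**Lemma 5.3.** Suppose that $c\ge48$. A fresh draw lowers $c$ by an amount in $[(1-\delta)/n,\,1]$. A wasted draw lowers it by an amount $\xi\in[1/(2Z),\,1]$. Moreover,
$$\delta\le\frac3c\le\frac1{16},\qquad \frac\delta c\le\frac t{120\Lambda},\qquad \delta^2Z\le\frac t{40\Lambda}. \tag{5.2}$$

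*Proof.* The first and third bounds follow from $Z\ge t\sigma^2/(360\Lambda)$. The second follows from $\sigma=c+\ln(Z/t)\le cZ$. A wasted draw has $\xi=\ln(1+1/Z)$, and $Z\ge1$.

A fresh draw lowers $\ln n$ and $\sigma$ by $a=\ln\frac n{n-1}\in[\frac1n,1]$. It lowers $Z$ by at most $t\sigma a/(180\Lambda)$, to a value that is at least $(47/48)^2Z\ge\frac23Z$. So it lowers $\ln Z$ by at most $\delta a$. ∎

### 5.3 The potential

Put $\alpha=h(w)+\dfrac{\min(w,t)\,\sigma}{20\Lambda}$ and
$$\Phi=\alpha\ell+\sum_{P\text{ uncovered}}(2c+16)\,\phi(P)+\sum_{P\text{ covered}}\mathcal B_P(C;c,\ell).$$

**Lemma 5.4.** If $c\ge48$, then $\sum_yq(y)(\Phi^y-\Phi)\le0$.

*Proof.* We compute the weighted change of each part. Let $c'$ be the clock after a fresh draw.

*Uncovered clusters.* Fix an uncovered $P$ with $\phi=\phi(P)>0$. Wasted draws only lower its term. Through the clock, fresh draws contribute at most $-2\phi\ell(1-\delta)$. Draws in $P$ also replace its term by a budget, which contributes
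$$I=\sum_{y\in P}q(y)\big[\mathcal B_P(C\cup\{y\};c',\ell^y)-(2c'+16)\phi\big].$$
We show that $I\le2\phi\ell(1-\delta)$.

- If $v_P\le\ell/(2c)$, the frozen account and Lemma 4.1 give $I\le3\phi cv_P\le\frac32\phi\ell$.
- Otherwise, use $\ell^y\le\ell n/(n-1)\le\ell(1+1/c)$. Lemma 4.2 gives $I\le2\phi\ell(1+1/c)-16\phi v_P\le2\phi\ell(1-3/c)$.

Both bounds suffice by (5.2). So the uncovered clusters contribute at most $0$.

*Covered clusters.* Let $(\beta_P,\gamma_P)$ attain the budget of $P$, and put $\bar\beta=\sum_P\beta_P\le V$. Keep this account on every draw outside $P$. By (4.2), fresh draws contribute at most $-(1-\delta)\beta_P\ell$. Wasted draws outside $P$ contribute at most $-\xi\beta_P(V-v_P)$. Draws in $P$ do not raise the price, so Lemma 4.3 bounds their contribution. The total over covered clusters is at most
$$\delta\bar\beta\ell-V\ell-\xi\Gamma,\qquad \Gamma=\sum_P\big[\beta_P(V-v_P)+v_P\min(\beta_P,\phi(P))\big]\ge0 .$$
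Lemma 4.3 also gives $v_P\ge\beta_P$ and $\min(\beta_P,\phi(P))\ge\frac12(\beta_P-\ell/c)$. Hence
$$\Gamma\ \ge\ \sum_P\beta_P\Big[\bar\beta-\beta_P+\tfrac12(\beta_P-\ell/c)\Big]\ \ge\ \tfrac12\bar\beta(\bar\beta-\ell/c). \tag{5.3}$$

*The term $\alpha\ell$.* By (4.2), fresh draws contribute at most $-\ell^2\min(w,t)/(20\Lambda)$. A wasted draw raises $\alpha$ by some amount $\Delta$, so wasted draws contribute at most $\Delta V\ell$. By (5.1), $\Delta\le1$ if $w\ge t$, and $\Delta\le0.885+0.05<\frac{15}{16}$ if $w<t$.

*The sum.* If $w<t$, the sum is at most $\delta\bar\beta\ell-V\ell/16\le0$. If $w\ge t$, it is at most
$$\delta\bar\beta\ell-\xi\Gamma-\frac{t\ell^2}{20\Lambda}.$$
When $\bar\beta\le2\ell/c$, (5.2) bounds the first term by $t\ell^2/(60\Lambda)$. When $\bar\beta>2\ell/c$, (5.3) gives $\xi\Gamma\ge\bar\beta^2/(8Z)$, and then
$$\delta\bar\beta\ell-\frac{\bar\beta^2}{8Z}\le2Z\delta^2\ell^2\le\frac{t\ell^2}{20\Lambda}.$$
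In both cases the sum is nonpositive. ∎

### 5.4 Proof of Theorem 5.1

After the first center we have $w=0$, $\alpha=0$ and $\Lambda-1\le\sigma\le\Lambda$. So $t\Lambda/400\le Z\le t(1+\Lambda/360)$, and the initial clock $c_1$ satisfies
$$47<c_1\le\Lambda-\ln\Lambda+6\le\omega(k/t)+6 .$$
The last inequality is (1.1). The first center is uniform in its cluster $P$, so the frozen account gives $P$ an expected budget of at most $2\phi(P)c_1$. The initial potential therefore has mean at most $(2c_1+16)\mathrm{OPT}$.

Let $\tau$ be the first time at which $c<48$. While $c\ge48$ we have $n>w$, so $\tau$ occurs during the seeding. At time $\tau$ we still have $\sigma\ge c\ge47$, and thus $\Phi_\tau\ge h(w_\tau)\ell_\tau$. Lemma 5.4 gives
$$\mathbb E[h(w_\tau)\ell_\tau]\le\big(2\omega(k/t)+28\big)\mathrm{OPT}.$$

It remains to check the hypothesis of Lemma 5.2. Put $w^*=\max(w,t)$ and $x=\ln(n/w^*)$ at time $\tau$, and suppose that $x>49$. Then $t\sigma=tx+t\ln(w^*/t)\le w^*(x+1)$. Hence $Z\le w^*\big(2+\frac{x+1}{360}\big)$ and
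$$c\ge x-\ln\Big(2+\frac{x+1}{360}\Big)>48,$$
a contradiction. So Lemma 5.2 applies and adds $260\,\mathrm{OPT}$. ∎

## 6 What the swaps repair

In this section $A$ is any set of $k$ input points, $T=\mathrm{cost}(A)$ and $q(y)=D(y,A)^2$.

**Lemma 6.1 (Far hits).** Let $Q\subseteq X$ be nonempty, $v=\mathrm{cost}(Q,A)$ and $\lambda>0$. The points $y\in Q$ with $\mathrm{cost}(Q,\{y\})>\lambda$ have total weight at most $2\phi(Q)(1+\sqrt{v/\lambda})^2$.

*Proof.* Write $u(y)=\mathrm{cost}(Q,\{y\})$. For each $x\in Q$ we have $D(y,A)\le\|y-x\|+D(x,A)$. For the points in question, Minkowski's inequality gives
$$\sqrt{|Q|\,q(y)}\le\sqrt{u(y)}+\sqrt v\le\sqrt{u(y)}\,\big(1+\sqrt{v/\lambda}\big).$$
Square, sum over $y$, and use (4.1). ∎

**Lemma 6.2 (One step).** Let $m\ge1$, and let $\mathcal Q$ be a family of at most $m$ disjoint nonempty subsets of $X$, called *cells*. Suppose that
$$\mathrm{cost}\big(X\setminus\textstyle\bigcup\mathcal Q,\ A\big)+\sum_{Q\in\mathcal Q}\phi(Q)\le B .$$

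(a) One step lowers the cost in expectation by at least $(T-125B-6605\,\mathrm{OPT})/(2m)$.

(b) If $B\ge\mathrm{OPT}$ and $T\ge2^{16}B$, then with probability at least $\frac12$ one step lowers the cost by at least $T/(8m)$.

*Proof.* *The center to remove.* Let $o_i$ be the centroid of the optimal cluster $P_i$, and let $\nu(i)\in A$ be a center nearest to $o_i$. If no other index has the same image under $\nu$, put $\pi(i)=\nu(i)$.

Suppose that $p$ indices remain. They have at most $p/2$ distinct images, so at least $p/2$ centers are not images at all. Let $\pi$ send the remaining indices to these centers, at most two to each. Then $\nu(j)\ne\pi(i)$ whenever $j\ne i$.

Assign each point to one nearest center of $A$. For $x\in P_j$, put $d_x=D(x,A)$ and $d_x^*=\|x-o_j\|$. The triangle inequality gives $\|x-\nu(j)\|\le2d^*_x+d_x$. So removing $\pi(i)$ raises the cost of the points outside $P_i$ by at most
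$$\Delta_i=\sum_{x\text{ assigned to }\pi(i)}4\big((d_x^*)^2+d_x^*d_x\big).$$
By Cauchy–Schwarz, $\sum_i\Delta_i\le8\big(\mathrm{OPT}+\sqrt{\mathrm{OPT}\cdot T}\big)$.

*Good draws.* Write $T_i=\mathrm{cost}(P_i,A)$ and $U_Q=\mathrm{cost}(Q,A)$. Call $y$ *good* if it lies in a cell $Q$ and its cluster $P_i$ satisfies
$$\mathrm{cost}(Q,\{y\})\le U_Q/16,\qquad \mathrm{cost}(P_i,\{y\})\le T_i/16,\qquad \Delta_i\le T_i/4 .$$
For a good $y$, exchange $\pi(i)$ for $y$ and serve all of $P_i\cup Q$ from $y$. The cost falls by at least
$$\max(T_i,U_Q)-\frac{U_Q}{16}-\frac{T_i}{16}-\frac{T_i}4\ \ge\ \frac58U_Q .$$
The algorithm does at least as well.

By Lemma 6.1, the points outside the cells and those that fail the first condition have total weight at most $50B$. Those that fail the second have weight at most $50\,\mathrm{OPT}$, and those that fail the third have weight at most $4\sum_i\Delta_i$. The good points thus have weight $G$ with
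$$T-G\le50B+82\,\mathrm{OPT}+32\sqrt{\mathrm{OPT}\cdot T}. \tag{6.1}$$

(a) Let $G_Q\le U_Q$ be the good weight in $Q$. The expected gain is at least
$$\frac5{8T}\sum_QG_Q^2\ \ge\ \frac{5G^2}{8mT}\ \ge\ \frac5{8m}\big(T-2(T-G)\big).$$
Insert (6.1) and use $64\sqrt{\mathrm{OPT}\cdot T}\le T/5+5120\,\mathrm{OPT}$.

(b) Here (6.1) gives $T-G\le T/4$. Cells with $U_Q<T/(4m)$ have total weight at most $T/4$. So with probability at least $\frac12$ the draw is good and gains at least $5T/(32m)$. ∎

**Theorem 6.3.** With $\widehat V$, $W$ and $\ell$ taken at the end of the seeding,
$$\mathbb E[\mathrm{cost}(A_t)\mid A_0]\le125\,\widehat V+6605\,\mathrm{OPT}+h(W)\ell .$$

*Proof.* Put $F=125\widehat V+6605\,\mathrm{OPT}$. We have $\mathrm{cost}(A_0)=V+W\ell\le F+W\ell$. Since steps never raise the cost, this settles the case $W=0$.

For $W\ge1$, let $S$ consist of $A_0$ and the centroids of the uncovered clusters. Then $\mathrm{cost}(S)\le\widehat V$. Partition $X$ into the Voronoi cells of $S$. At most $W+j$ points of $S$ are missing from $A_j$, and their cells satisfy the hypothesis of Lemma 6.2 with $B=\widehat V$. Hence
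$$\mathbb E[\mathrm{cost}(A_{j+1})-F\mid A_0,\dots,A_j]\le\Big(1-\frac1{2(W+j)}\Big)\big(\mathrm{cost}(A_j)-F\big).$$
For $x\ge1$ we have $1-\frac1{2x}\le\sqrt{x/(x+1)}$. The product of the $t$ factors therefore lies between $0$ and $\sqrt{W/(W+t)}$. ∎

## 7 High probability

We use the Chernoff bound in the following form. If each of $N$ trials succeeds with conditional probability at least $\frac12$, then the probability of at most $N/4$ successes is at most $e^{-N/16}$.

### 7.1 Convergence near a benchmark

Theorem 6.3 allowed one more cell to go missing in every step. In fact, most steps also restore a cell.

**Proposition 7.1.** Let $m,r\ge1$ be integers. Start local search from any set $A$ of $k$ input points. Let $S\subset\mathbb R^d$ be finite with $|S\setminus A|\le m$, and suppose that
$$B\ge\max(\mathrm{cost}(S),\mathrm{OPT}),\qquad \mathrm{cost}(A)\le2^rB .$$
Then after $250mr$ steps the cost is at most $2^{32}B$, with probability at least $1-2re^{-m}$.

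*Proof.* We may assume that $r\ge16$. Partition $X$ into the nonempty Voronoi cells of $S$, and let $\psi_Q\ge\phi(Q)$ be the cost of $Q$ to its own point of $S$. For $L\ge2^{16}$, call $Q$ *$L$-served* if it contains a current center $a$ with $\mathrm{cost}(Q,\{a\})\le L\psi_Q$. Let $m_L$ count the other cells. Initially $m_L\le m$.

*The count grows slowly.* A removed center lies in only one cell, so a step raises $m_L$ by at most one. It does not raise $m_L$ if the drawn point $y$ lies in an unserved cell $Q$ and $\mathrm{cost}(Q,\{y\})\le L\psi_Q$.

The served cells have total weight at most $LB$. By Lemma 6.1, the points with $\mathrm{cost}(Q,\{y\})>L\psi_Q$ have total weight at most $4B+4T/L$. So while $T\ge L^2B$, a step raises $m_L$ with probability at most $6/L$.

If $I_j$ counts these increases in the first $j$ steps, then $\exp(I_j-12j/L)$ is a supermartingale. By the maximal inequality, except with probability $e^{-m}$,
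$$m_L\le2m+12j/L\quad\text{at every time }j\text{ at which }T\ge L^2B. \tag{7.1}$$

*Stages.* Run one stage for each $i=r,r-1,\dots,16$, with $L=2^i$. Stage $i$ begins after $J_i$ steps, where $J_r=0$. It lasts $\lceil48\mu_i\rceil$ steps, where $\mu_i=4m+24J_i/L$. Throughout the stage, the bound in (7.1) is at most $\mu_i$.

The unserved cells satisfy the hypothesis of Lemma 6.2 with $LB$ in place of $B$. So while $T\ge L^2B$ and $m_L\le\mu_i$, each step multiplies the cost by at most $1-1/(8\mu_i)$ with probability at least $\frac12$. Having $12\mu_i$ such steps divides the cost by more than $4$.

By (7.1) and the Chernoff bound, a stage that begins at cost at most $4L^2B$ ends at cost at most $L^2B$, except with probability $2e^{-m}$. The first stage does begin at such a cost, and the last one ends at cost at most $2^{32}B$.

Finally, $J_{i-1}\le(1+1152\cdot2^{-i})J_i+193m$ and $\prod_{i\ge16}(1+1152\cdot2^{-i})<1.04$. The stages therefore take at most $250mr$ steps in total. ∎

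### 7.2 The seeds are near a benchmark

**Proposition 7.2.** There is an integer constant $K\ge2$ with the following property. For every integer $1\le s\le k$, with probability $1-O(e^{-s})$ there is a set $S$ such that
$$|S\setminus A_0|\le Ks,\qquad \mathrm{cost}(S)\le K\ln(2k/s)\,\mathrm{OPT}.$$

*Proof.* Scale so that $\mathrm{OPT}=1$. As in [MRS20], run the seeding in continuous time. The first center is chosen at time $0$, and afterwards each point is chosen at rate $q(y)$. Continue until all of $X$ is chosen. Fix a time $\tau\ge1$.

*(i) Few first hits are bad.* Let $v_P^0$ be the cost of the cluster $P$ just after its first hit. We have $e^x\le1+2x$ on $[0,1]$. By Lemma 4.1, and by (4.1) for the first center, $\exp(\min(\tau v^0_P,1))$ has conditional mean at most $e^{10\tau\phi(P)}$ at that hit. Multiplying along the draws gives
$$\mathbb E\exp\Big(\sum_P\min(\tau v_P^0,1)\Big)\le e^{10\tau}.$$
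Call $P$ *$\tau$-bad* if $v_P^0>1/\tau$. Except with probability $e^{-\tau}$, at most $11\tau$ clusters are $\tau$-bad, and the others have $\sum v_P^0\le11$.

*(ii) Bad hits are soon repaired.* Consider a draw in a covered $\tau$-bad cluster whose current cost exceeds $10\phi(P)$. By Lemma 4.1 and Markov's inequality, it brings that cost to at most $10\phi(P)$ with probability at least $\frac12$. This can happen only once per cluster. So, apart from the exception in (i), there are fewer than $44\tau$ such draws except with probability $e^{-\tau}$.

On the event in (i), all other wasted draws have total rate at most $21$. The Poisson tail bound limits their number up to time $\tau$ to $38\tau$, again except with probability $e^{-\tau}$. In total, except with probability $3e^{-\tau}$, at most $100\tau$ draws are wasted by time $\tau$.

*(iii) Expensive clusters are soon hit.* Costs never increase. So $s$ given clusters are all uncovered at time $\tau$, each with cost at least $\theta$, with probability at most $e^{-s\theta\tau}$. For $j\ge0$ put
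$$\tau_j=2^js,\qquad \theta_j=\frac{\ln(k/s)+j+2}{\tau_j}.$$
There are at most $(ek/s)^s$ sets of $s$ clusters. So, except with probability $e^{-s(j+1)}$, fewer than $s$ uncovered clusters cost at least $\theta_j$ at time $\tau_j$.

*The benchmark.* With probability $1-O(e^{-s})$, the events (i)–(iii) hold at every $\tau_j$. Add to $A_0$ the centroids of the at most $11s$ clusters that are $s$-bad. The covered clusters without an added centroid cost at most $11$. All clusters that receive a centroid, now or below, cost at most $1$ in total.

If the $k$th center is chosen by time $\tau_0$, then $W\le100s$, and we add the centroids of all uncovered clusters.

Otherwise it is chosen in some interval $(\tau_j,\tau_{j+1}]$, and $W\le\min(k,200\tau_j)$. Add the centroids of the fewer than $s$ uncovered clusters of cost at least $\theta_j$. The remaining ones cost at most
$$W\theta_j\le200\min\big(2^{-j}k/s,\,1\big)\big(\ln(k/s)+j+2\big)=O(\ln(2k/s)).$$
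Here we used $j\min(2^{-j}x,1)\le1+\log_2x$ for $x\ge1$. ∎

## 8 Proof of the main theorems

*Proof of Theorem 1.1.* The lower bound is Theorem 3.1. For the upper bound, take expectations in Theorem 6.3, and apply $\mathbb E\widehat V\le5\,\mathrm{OPT}$ and Theorem 5.1:
$$\frac{\mathbb E\,\mathrm{cost}(A_t)}{\mathrm{OPT}}\le625+6605+288+2\omega(k/t)=2\omega(k/t)+7518.\qquad∎$$

*Proof of Theorem 1.3.* Scale so that $\mathrm{OPT}=1$. We may assume that $t$ exceeds a suitable constant, since otherwise the probability bound is vacuous. Put $B(s)=K\ln(2k/s)\ge1$. Fix a power of two $H$ with $250(K+1)(32+\log_2H)\le H-1$, and define
$$s_{-1}=\lceil2t^{1/3}\rceil,\qquad s_i=H^i\lceil t^{3/4}\rceil\quad(0\le i\le I),$$
where $I$ is the last index with $s_I\le t$. Then $B(s_{i-1})\le H\,B(s_i)$ for $0\le i\le I$.

Condition on a seeding for which Proposition 7.2 supplies a benchmark at every $s_i$, and for which
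$$\mathrm{cost}(A_0)\le5(\ln k+2)\,e^{s_{-1}} .$$
These conditions fail with probability $O(e^{-s_{-1}})$. For the last one, use Markov's inequality and the bound $\mathbb E\,\mathrm{cost}(A_0)\le5(\ln k+2)$ of [MRS20].

We show by induction on $i\ge0$ that the cost after $s_i$ steps is at most $2^{32}B(s_{i-1})$.

For $i=0$, note that $\ln k+2=O\big(s_{-1}B(s_{-1})\big)$. So Proposition 7.1 applies with $m=Ks_{-1}$, $B=B(s_{-1})$ and $r=O(s_{-1})$. It needs $O(t^{2/3})\le s_0$ steps.

For the passage from $i$ to $i+1$, note that after $s_i$ steps at most $(K+1)s_i$ points of the benchmark for $s_i$ are missing. Apply Proposition 7.1 with $m=(K+1)s_i$, $B=B(s_i)$ and $r=32+\log_2H$. It needs at most $(H-1)s_i=s_{i+1}-s_i$ steps.

The failure probabilities sum to $O(s_{-1}e^{-s_{-1}})=O(e^{-t^{1/3}})$. Since $s_{I-1}\ge t/H^2$, the final cost is at most $2^{32}B(s_{I-1})=O(\ln(2k/t))$. ∎
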